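\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ZZ}{{\mathcal Z}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\Kt}{{K^{\rm t}}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\ini}{{\rm in}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Euler characteristics and wild ramification]{Euler characteristics and the wild ramification of closed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
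\maketitle

\section{Introduction}

Suppose that $X$ is a smooth projective variety of dimension $d$ over a field $K$ and that $\F$ is a coherent sheaf on $X$. The Hirzebruch-Riemann-Roch formula, with its denominators cleared, exhibits
\begin{equation}\label{hrr}
T_d\cdot \chi(X,\F),\qquad T_d=\prod_p p^{\left[\frac{d}{p-1}\right]},
\end{equation}
as the degree of a zero-cycle on $X$. This is the degree zero part of the integral Grothendieck-Riemann-Roch theorem of Pappas [P]. Thus the index of $X$, that is, the greatest common divisor of the degrees of its closed points, divides (\ref{hrr}). Over general fields the whole of $T_d$ is needed: a product of $r$ generic Severi-Brauer varieties of dimension $p-1$ has $\chi(\O_X)=1$ and index $p^r$.

Now let $K$ be a $p$-adic field or, more generally, the fraction field of an excellent henselian discrete valuation ring with perfect residue field of characteristic $p>0$. Write $v$ for its normalized valuation. The wild ramification of a finite separable extension $L/K$, with different $\D_{L/K}$ and ramification index $e$, is measured by
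\begin{equation}\label{logdiff}
\delta(L/K)=v(\D_{L/K})-\left(1-\frac1e\right).
\end{equation}
This number is non-negative and vanishes exactly for tame extensions. We prove that an arbitrarily small amount of wild ramification removes the Todd denominator:

\smallskip
{\sl For every non-empty proper $K$-scheme $X$ and every $\ep>0$, there is a finite separable extension $L/K$ with $\delta(L/K)<\ep$ such that $X_L$ has a closed point whose degree divides $\chi(X,\F)$ for all coherent sheaves $\F$ on $X$.}
\smallskip

There is no condition on $p$, on the dimension, on the singularities of $X$, or on the characteristic of $K$.

One consequence is a version for varieties of Hensel's inequality $\delta(L/K)\leq v([L:K])$. In characteristic zero, that inequality and (\ref{hrr}) give a closed point $x$ of a smooth projective $X$ with
$$
\delta(K(x)/K)\leq v(\chi(X,\F))+\left[\frac{d}{p-1}\right]\cdot v(p).
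$$
We obtain
\begin{equation}\label{hensel}
\inf_x\ \delta(K(x)/K)\leq v(\chi(X,\F)),
\end{equation}
which does not involve $d$ and is optimal in each dimension. Another consequence concerns the fixed field $K^{(\ep)}$ of the ramification subgroup of ${\rm Gal}(K^{\rm sep}/K)$ with upper index $\ep>0$. For any proper scheme over $K^{(\ep)}$, the index divides the Euler characteristic of every coherent sheaf.

The closest earlier work is that of Esnault, Levine and Wittenberg [ELW]. For $X$ smooth and proper and an algebraically closed residue field, they show that the prime-to-$p$ part of the index divides $\chi(X,\F)$, and that the whole index does when $p>d+1$. The case left open is the one in which $p$ divides $T_d$. Their argument settles it when $X$ has a regular proper model, and such models exist for $d\leq 2$ by Cossart and Piltant [CP]. Over tame valued fields, Gambardella and Kartas [GK] obtain divisibility statements of this kind with model theory as a substitute for resolution of singularities.

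We do not settle the case left open in [ELW]. It amounts to our statement with $\delta(L/K)=0$ in place of $\delta(L/K)<\ep$, and Remark \ref{limit} shows that one cannot get there by simply letting $\ep$ tend to zero.

The proof uses no resolution of singularities and draws on three sources. The Euler characteristic of a multiple fiber is computed as in [ELW]. Differents are controlled by two theorems of Gabber and Ramero [GR], and we measure differential forms in the manner of Temkin [Te]. Transcendental elements are approximated by algebraic elements of least degree, as in the theories of key polynomials [M] and minimal pairs [APZ].

The argument runs as follows. Assume first that $\chi(X,\F)$ is prime to $p$, and let $\pi$ be a uniformizer. By a compactness argument, $X$ has a point in a valued field $F$ in which the leading term of $\pi$ is not a $p$-th power. We call such fields mild. The valuation of $F$ need not be divisorial, and the main work is to pass from $F$ to a finite extension of $K$. Mildness implies that the differentials of the valuation ring of $F$ are almost torsion-free. After a small change in the valuation, we choose coordinates $g_1,\ldots,g_n$ whose Jacobian is nearly as large as possible. Then $F$ has very small different over the field generated by the $g_i$, and we record this by the trace of a single element. This information survives specialization. We specialize $g_n$ to an algebraic function of the other coordinates, keeping the field mild, and apply induction on $n$. Finally, when $\chi(X,\F)$ has $p$-adic order $b$, we apply the first case to a $p^b$-th symmetric power.

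\section{Preliminaries}\label{prelim}

We fix a field $K$ with a henselian discrete valuation $v$, a uniformizer $\pi$ with $v(\pi)=1$, and a perfect residue field $k$ of characteristic $p>0$. We assume that the valuation ring $\O_K$ is excellent. This is automatic if $K$ is complete or of characteristic zero.

\subsection{}\label{fields}
The valuation extends uniquely to an algebraic closure $\bar K$. By excellence, the degree of any finite extension of $K$ is the product of its ramification index and its residue degree. In particular, $[K^{1/p}:K]=p$ if $K$ has characteristic $p$. So, in any characteristic, a finite extension of an algebraic extension of $K$ is generated by one element.

Let $\Kt\subset \bar K$ be the maximal tamely ramified extension of $K$. It has value group $\Z_{(p)}$ and residue field $\bar k$, and all its finite extensions have $p$-power degree.

\subsection{}
If $K\subset E\subset E'\subset \bar K$ and $E'/E$ is finite and separable, set
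$$
\delta(E'/E)=\inf_{a\in E'^{\times}}\big(v(\Tr_{E'/E}(a))-v(a)\big).
$$

\begin{lemma}\label{delta}
a) We have $0\leq \delta(E'/E)\leq v([E':E])$. For a tower of finite separable extensions, $\delta(E''/E)=\delta(E''/E')+\delta(E'/E)$.

b) If $L/K$ is finite and separable, then $\delta(L/K)$ is given by (\ref{logdiff}), and $\Tr_{L/K}(\m_L)=\m_K^{1+[\delta(L/K)]}$.

c) If $M/\Kt$ is finite and separable and $L\subset M$ is finite over $K$, then $\delta(L/K)\leq \delta(M/\Kt)$.
\end{lemma}

\begin{proof}
a) Conjugate elements have the same value, which gives the lower bound. For the upper bound take $a=1$. In a tower, the inequality $\geq$ follows from the transitivity of the trace. For $\leq$, take $a\in E''$ and $b\in E'$ with non-zero traces to $E'$ and $E$ respectively, and use the element $ab/\Tr_{E''/E'}(a)$.

b) If $\D_{L/K}=\m_L^s$, then $\Tr_{L/K}(\m_L^j)=\m_K^{[(j+s)/e]}$ for all $j$ ([Se, III, Prop. 7]). So the infimum is $(s-e+1)/e$. Taking $j=1$ gives the second formula.

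c) Given $a\in M^\times$, choose a finite extension $L'\subset M$ of $L(a)$ with $L'\Kt=M$, and set $K'=L'\cap \Kt$. Since $\Kt/K$ is Galois, $L'\otimes_{K'}\Kt=M$. Also $\delta(K'/K)=0$ by (b). By (a),
$$
\delta(L/K)\leq \delta(L'/K)=\delta(L'/K')\leq v(\Tr_{M/\Kt}(a))-v(a). \qedhere
$$
\end{proof}

We can now state the theorem.

\begin{thm}\label{main}
Let $X$ be a non-empty proper $K$-scheme and let $\ep>0$. There are a finite separable extension $L/K$ with $\delta(L/K)<\ep$ and a closed point $z$ of $X_L$ such that $[L(z):L]$ is a power of $p$ which divides $\chi(X,\F)$ for every coherent sheaf $\F$ on $X$.
\end{thm}

\begin{cor}\label{corH}
Let $\F$ be a coherent sheaf on a proper $K$-scheme $X$, and suppose that $\chi=\chi(X,\F)$ is non-zero in $K$. For every $\ep>0$ there is a closed point $x$ of $X$, with $K(x)/K$ separable, such that
$$
\delta(K(x)/K)<v(\chi)+\ep \qquad \hbox{and}\qquad \chi\cdot \m_K\subset \Tr_{K(x)/K}(\m_{K(x)}).
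$$
\end{cor}

\begin{proof}
We may assume $\ep<1$. Take $L$ and $z$ as in the theorem and let $x$ be the image of $z$. If $K$ has characteristic $p$, then $L(z)=L$. So $L(z)/K$ is separable in all cases. Lemma \ref{delta} (a) gives
$$
\delta(K(x)/K)\leq \delta(L(z)/L)+\delta(L/K)<v(\chi)+\ep .
$$
As $v(\chi)$ is an integer, the inclusion follows from Lemma \ref{delta} (b).
\end{proof}

The bound cannot be lowered. If $e$ is non-zero in $K$ and $X$ is a projective space over $K(\pi^{1/e})$, then $\chi(X,\O_X)=e$ and every separable closed point has $\delta\geq v(e)$.

For $\ep>0$, let $G_K^\ep\subset {\rm Gal}(K^{\rm sep}/K)$ be the ramification subgroup in the upper numbering, and let $K^{(\ep)}$ be its fixed field. These fields decrease to $\Kt$ as $\ep$ tends to zero.

\begin{cor}\label{corI}
Let $\ep>0$ and let $X$ be a non-empty proper scheme over $K^{(\ep)}$. Then the index of $X$ divides $\chi(X,\F)$ for every coherent sheaf $\F$ on $X$.
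\end{cor}

\begin{proof}
The pair $(X,\F)$ descends to a finite extension $K'\subset K^{(\ep)}$ of $K$. We have $G_K^\ep=G_{K'}^{u_0}$, where $u_0=\psi_{K'/K}(\ep)>0$ is the value of the Herbrand function. Normalize the valuation for $K'$. If $L/K'$ is finite and separable, then $[L:K']\cdot\delta(L/K')$ is the Swan conductor of the permutation representation on the embeddings of $L$ ([Se, VI, \S\S 2, 3]). Hence
$$
\delta(L/K')=\int_0^\infty\left(1-\frac{1}{o(u)}\right)du,
$$
where $o(u)$ is the common size of the orbits of $G_{K'}^u$ on these embeddings. So $\delta(L/K')<u_0/2$ forces $o(u_0)=1$, that is, $L\subset K^{(\ep)}$. Now apply Theorem \ref{main} over $K'$ and extend scalars from $L$ to $K^{(\ep)}$.
\end{proof}

\subsection{}
Let us spell out some special cases.

\subsubsection{}
If some $\chi(X,\F)$ is prime to $p$, then $X(K^{(\ep)})\neq\emptyset$ for every $\ep>0$. Indeed, all closed points over $K^{(\ep)}$ have $p$-power degree. This applies whenever $\chi(X,\O_X)=1$, for example to smooth projective rationally connected varieties over $p$-adic fields.

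\subsubsection{}
Let $X\subset {\bf P}^N_K$ be any hypersurface of degree $D$. For $1\leq i\leq N$, the class $[\O_X(D-i)]\cdot(1-[\O_X(-1)])^{N-i}$ has Euler characteristic $\binom{D}{i}$. If $p^a$ is the largest power of $p$ dividing $D$, then $\binom{D}{p^a}$ is prime to $p$. Therefore $X$ has a point over every $K^{(\ep)}$ as soon as $p^a\leq N$, however large $D$ is.

\subsubsection{}
Suppose that $K$ is complete and that some $\chi(X,\F)$ is prime to $p$. Then there is a single closed point $x$ such that every element of $1+\m_K$ is a norm from $K(x)$. To see this, choose $x$ with $\delta(K(x)/K)<1/2$. For $j\geq 1$, each $y\in \m_K^j$ is the trace of an element $a$ with $v(a)>j-1/2$. Since $2v(a)>j$, the norm of $1+a$ is congruent to $1+y$ modulo $\m_K^{j+1}$. The assertion follows by successive approximation.

\section{Models and valuations}\label{models}

\subsection{}\label{milddef}
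From now on, a {\sl valued field} is a field $F\supset \Kt$ with a valuation $v:F^\times\to \R$ extending that of $\Kt$. Its valuation ring is $\O_F$. Set
$$
\gr(F)=\bigoplus_{\gamma\in \R}\{a\in F : v(a)\geq \gamma\}/\{a\in F: v(a)>\gamma\}.
$$
This is a domain of characteristic $p$. We write $\ini(a)$ for the class of $a\in F^\times$ in degree $v(a)$.

We call $F$ {\sl mild} if there is no $t\in F$ with $v(t^p/\pi-1)>0$. This says that $\ini(\pi)$ is not the $p$-th power of a homogeneous element of $\gr(F)$. Equivalently, $\ini(\pi)$ is not a $p$-th power in the fraction field of $\gr(F)$, as one sees by comparing homogeneous components in an equation $a^p=\ini(\pi)\, b^p$. A valued subfield of a mild field is mild.

\subsection{}
We first choose a convenient variety mapping to $X$.

\begin{lemma}\label{devissage}
Let $X$ be a non-empty proper $K$-scheme, and let $b$ be the least value of $\ord_p\,\chi(X,\F)$ for coherent $\F$. There is an integral projective $K$-scheme $Z$ with a morphism to $X$ such that
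$$
\ord_p\,\chi(Z',\O_{Z'})=b
$$
for every proper birational morphism $Z'\to Z$ with $Z'$ integral.
\end{lemma}

\begin{proof}
The group ${\rm G}_0(X)$ is generated by the structure sheaves of integral closed subschemes. So there is such a subscheme $Z_0$ with $\ord_p\,\chi(\O_{Z_0})=b$. Choose one of least dimension. If $f:Z'\to Z_0$ is proper and birational, then $[{\rm R}f_*\O_{Z'}]-[\O_{Z_0}]$ is a combination of structure sheaves of integral subschemes of smaller dimension. Hence $\chi(\O_{Z'})\equiv \chi(\O_{Z_0})$ modulo $p^{b+1}$. Take for $Z$ a projective modification of $Z_0$ given by Chow's lemma.
\end{proof}

\begin{prop}\label{mildpoint}
Let $X$ be a proper $K$-scheme which carries a coherent sheaf with Euler characteristic prime to $p$. Then $X(F)\neq \emptyset$ for some mild valued field $F$.
\end{prop}

\begin{proof}
Take $Z\to X$ as in Lemma \ref{devissage}, so that $b=0$. We claim that there is a valuation ring $V$ of $K(Z)$, of arbitrary rank and containing $\O_K$, such that
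\begin{equation}\label{notpower}
\pi\notin V^\times\cdot (K(Z)^\times)^p .
\end{equation}

Suppose not. The space of valuation rings of $K(Z)$ containing $\O_K$ is quasi-compact ([ZS, VI, \S 17]), and for fixed $t\in K(Z)^\times$ the condition $t^p/\pi\in V^\times$ is open. So there are $t_1,\ldots,t_r$ such that, for each $V$, one of the $t_i^p/\pi$ is a unit of $V$.

Start from an integral projective model of $Z$ over $\O_K$, and let $\ZZ$ be the closure of the graph of the rational map to a product of projective lines given by all the functions $t_i$, $t_i/t_j$ and $t_i^p/\pi$. Then $\ZZ$ is integral, projective and flat over $\O_K$, and its generic fiber $Z'$ is a modification of $Z$. For each listed function $y$, every local ring of $\ZZ$ contains $y$ or $y^{-1}$.

Let $U_i\subset \ZZ$ be the open set on which $t_i^p/\pi$ is a unit. Every local ring of $\ZZ$ is dominated by some $V$, so the $U_i$ cover $\ZZ$. On $U_i$ the function $t_i^p$ is regular, and hence so is $t_i$. On $U_i\cap U_j$ the function $(t_i/t_j)^p$ is a unit, and hence so is $t_i/t_j$. Thus the $t_i$ define an effective Cartier divisor $D$ such that $pD$ is the special fiber of $\ZZ$. The function $j\mapsto \chi(D,\O_D(-jD))$ is a polynomial. It has period $p$, so it is constant. By flatness,
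$$
\chi(Z',\O_{Z'})=\chi(pD,\O_{pD})=\sum_{j=0}^{p-1}\chi(D,\O_D(-jD))=p\cdot \chi(D,\O_D).
$$
This contradicts the choice of $Z$ and proves the claim.

Extend $V$ to a valuation ring $V_1$ of a compositum $F_1=K(Z)\Kt$. The field $\Kt$ is the union of the fields $K_1(\pi^{1/e})$, where $e$ is prime to $p$ and $K_1/K$ is finite, unramified and contains the $e$-th roots of unity. Adjoining $K_1$ does not change the value group of $V$. Adjoining $\pi^{1/e}$ then gives a Galois extension of degree dividing $e$, which enlarges the value group by an index prime to $p$. Therefore (\ref{notpower}) also holds for $V_1$ and $F_1$.

Note that $\pi$ is not a unit of $V_1$. Consider the prime ideals ${\mathfrak p}=\bigcap_n\pi^nV_1$ and ${\mathfrak q}=\sqrt{\pi V_1}$. The local ring $(V_1)_{\mathfrak p}=V_1[1/\pi]$ contains $\Kt$. Its residue field $F$ has the rank one valuation ring $(V_1/{\mathfrak p})_{\mathfrak q}$, with maximal ideal ${\mathfrak q}/{\mathfrak p}$. In this way $F$ is a valued field. By properness, the $F_1$-point of $X$ extends over $(V_1)_{\mathfrak p}$, and so $X(F)\neq\emptyset$.

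Finally, suppose that $t\in F$ satisfies $v(t^p/\pi-1)>0$. A lift $\tilde t\in (V_1)_{\mathfrak p}$ then satisfies $\tilde t^{\,p}/\pi\in 1+{\mathfrak q}\subset V_1^\times$, which is impossible. So $F$ is mild.
\end{proof}

\section{Differentials and traces}\label{differentials}

\subsection{}
Let $\m$ be the maximal ideal of $\O_\Kt$. Since $\Z_{(p)}$ is dense in $\R$, we have $\m^2=\m$, and $\m$ generates the maximal ideal of $\O_F$ for every valued field $F$. A module is {\sl almost zero} if it is killed by $\m$, and a map is an {\sl almost isomorphism} if its kernel and cokernel are almost zero. We need the following results of Gabber and Ramero.

\begin{thm}\label{GR}
a) {\rm ([GR, Theorem 6.5.20])} If $C\subset E$ is an extension of valued fields and $C$ is algebraically closed, then $\Omega_{\O_E/\O_C}$ is torsion-free.

b) {\rm ([GR, Proposition 6.3.8, Theorem 6.3.23]; see also [He, \S 4])} Let $E/E_0$ be a finite separable extension of henselian valued fields. Then $\Omega_{\O_E/\O_{E_0}}$ is uniformly almost finitely generated, and its zeroth Fitting ideal is almost equal to the different
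$$
\D_{E/E_0}=\{x\in E:\ xy\in \O_E\ \hbox{whenever}\ \Tr_{E/E_0}(y\O_E)\subset \O_{E_0}\}.
$$
\end{thm}

The Fitting ideal in (b) is the limit of the Fitting ideals of finitely generated submodules which approximate the module. It depends only on the almost isomorphism class ([GR, \S 2.3]).

\begin{cor}\label{trace}
In the situation of (b), suppose that $\Omega_{\O_E/\O_{E_0}}$ is almost isomorphic to a subquotient of $(\O_E/c\O_E)^n$, where $0\neq c\in \m$. Then there is $a\in \O_E$ with $v(\Tr_{E/E_0}(a))<(n+1)v(c)$.
\end{cor}

\begin{proof}
Since $\O_E$ is a valuation ring, a finitely generated subquotient of $(\O_E/c\O_E)^n$ has $n$ generators. It is killed by $c$, so its Fitting ideal contains $c^n$. Hence $\m c^n\subset \D_{E/E_0}$. If $\Tr_{E/E_0}(\O_E)$ were contained in $c^{n+1}\O_{E_0}$, then taking $y=c^{-n-1}$ would give $\m c^{-1}\subset \O_E$, which is false.
\end{proof}

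\subsection{}
Mildness enters through the next lemma.

\begin{lemma}\label{torsion}
Let $F$ be a mild valued field. Then $F\otimes_\Kt \bar K$ is a field, and the torsion submodule of $\Omega_{\O_F/\O_\Kt}$ is almost zero.
\end{lemma}

\begin{proof}
Extend $v$ to an algebraic closure $\bar F\supset \bar K$. Let $M/\Kt$ be a finite extension, of degree $e$. We can write $M=L\otimes_{K'}\Kt$, with $K'\subset \Kt$ finite over $K$ and $[L:K']=e$. The extension $L/K'$ contains no non-trivial unramified extension, so its ramification index is $e$ by \S\ref{fields}. Hence $M$ contains an element $\theta$ with $v(\theta)=1/e$. The residue field of $M$ is $\bar k$, so after multiplying $\theta$ by a unit of $\Kt$ we have $\ini(\theta)^e=\ini(\pi)$.

The degree $e$ is a power of $p$ and $F$ is mild. Therefore $Y^e-\ini(\pi)$ is irreducible over the fraction field of $\gr(F)$, and $1,\ini(\theta),\ldots,\ini(\theta)^{e-1}$ are linearly independent over $\gr(F)$. This means that
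\begin{equation}\label{orth}
v\Big(\sum_{i=0}^{e-1}a_i\theta^i\Big)=\min_i\, v(a_i\theta^i)\qquad \hbox{for all } a_i\in F.
\end{equation}
In particular, the $\theta^i$ form a basis of $M$ over $\Kt$, and $F\otimes_\Kt M\to \bar F$ is injective. So $F'=F\otimes_\Kt\bar K$ is a subfield of $\bar F$.

Set $B=\O_F\otimes_{\O_\Kt}\O_{\bar K}$. By flatness, this is a subring of $\O_{F'}$. Suppose that $y=\sum a_i\theta^i$ has $v(y)\geq 0$, and let $m\in \m$. By (\ref{orth}), $v(ma_i\theta^i)>0$ for each $i$. We can thus choose $c_i\in (\Kt)^\times$ with $-v(\theta^i)\leq v(c_i)\leq v(ma_i)$, and then
$$
my=\sum_i (ma_i/c_i)\cdot (c_i\theta^i)\in B.
$$
So $B\to \O_{F'}$ is an almost isomorphism. The same is then true of
\begin{equation}\label{omega}
\Omega_{\O_F/\O_\Kt}\otimes_{\O_\Kt}\O_{\bar K}=\Omega_{B/\O_{\bar K}}\longrightarrow \Omega_{\O_{F'}/\O_{\bar K}},
\end{equation}
because differentials are formed from tensor products, kernels and cokernels. The target of (\ref{omega}) is torsion-free by Theorem \ref{GR} (a). By faithful flatness, $\Omega_{\O_F/\O_\Kt}$ injects into the source. The second assertion follows.
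\end{proof}

\subsection{}
Let $F$ be a mild valued field which is finitely generated over $\Kt$, of transcendence degree $n\geq 1$. By Lemma \ref{torsion}, $F/\Kt$ is separable. Fix a separating transcendence basis $x_1,\ldots ,x_n$ and let $\partial_i=\partial/\partial x_i$. We call the valuation {\sl bounded} if there is a real number $\rho$ with
\begin{equation}\label{bounded}
v(\partial_i h)\geq v(h)-\rho\qquad \hbox{for all } h\in F \hbox{ and all } i.
\end{equation}

\begin{lemma}\label{perturb}
Let $f_1,\ldots ,f_r\in F$ satisfy $v(f_j)>0$. There is a valuation $v'$ on $F$, extending that of $\Kt$, which is mild and bounded and satisfies $v'(f_j)>0$ for all $j$.
\end{lemma}

\begin{proof}
Choose an \'etale $\Kt[x_1,\ldots ,x_n]$-algebra $A\subset F$ with fraction field $F$ which contains the $f_j$. There is a unique $\Kt$-algebra homomorphism
$$
\tau: A\to F[[u_1,\ldots ,u_n]]
$$
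such that $\tau(x_i)=x_i+u_i$ and $\tau(h)$ has constant term $h$. We have $\tau\circ\partial_i=(\partial/\partial u_i)\circ \tau$, since both sides are derivations and they agree on $x_1,\ldots ,x_n$.

For $\rho\in\R$, let $R_\rho$ be the ring of series $\sum a_\alpha u^\alpha$ with $a_\alpha\in F$ and $v(a_\alpha)+\rho|\alpha|\to\infty$. It carries the Gauss valuation
$$
v_\rho\Big(\sum a_\alpha u^\alpha\Big)=\min_\alpha\,(v(a_\alpha)+\rho|\alpha|).
$$
By the implicit function theorem over the completion of $F$, each $\tau(h)$ has positive radius of convergence. Since $A$ is finitely generated, $\tau(A)\subset R_\rho$ for large $\rho$. After increasing $\rho$, we also have $v_\rho(\tau(f_j))>0$ for all $j$.

Let $v'$ be the extension of $v_\rho\circ\tau$ to $F$. It satisfies (\ref{bounded}) for $h\in A$, and hence for all $h\in F$ by the rule for logarithmic derivatives. The graded ring of $R_\rho$ is a polynomial ring in $n$ variables over $\gr(F,v)$. So the fraction field of $\gr(F,v')$ embeds in a purely transcendental extension of the fraction field of $\gr(F,v)$. There $\ini(\pi)$ is not a $p$-th power, so $v'$ is mild.
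\end{proof}

\begin{prop}\label{coordinates}
Suppose that the valuation of $F$ is mild and bounded. Let $f_1,\ldots ,f_r\in F$ satisfy $v(f_j)>0$, and let $\ep>0$. There are a separating transcendence basis $g_1,\ldots ,g_n$ of $F/\Kt$, an element $a\in F$ and an integer $N\geq 1$ with the following properties, where $F_0=\Kt(g_1,\ldots ,g_n)$:

a) $v(\Tr_{F/F_0}(a))<\ep$;

b) in the characteristic polynomials over $F_0$ of $a$ and of the elements $af_j^N/\pi$, all coefficients except the leading ones have positive value.
\end{prop}

\begin{proof}
Choose $0\neq c\in\m$ with $(n+2)v(c)<\ep$. For $g=(g_1,\ldots ,g_n)\in \O_F^n$ set $J(g)=\det(\partial_ig_j)$. By (\ref{bounded}), $v(J(g))\geq -n\rho$. Also $J(g)\neq 0$ if the $g_j$ are suitable constant multiples of the $x_j$. So
$$
\mu=\inf\{v(J(g)) : g\in \O_F^n\}
$$
is a real number. Fix $g$ with $v(J(g))<\mu+v(c)$. The $dg_j$ form a basis of $\Omega_{F/\Kt}$, so $g$ is a separating transcendence basis.

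For $h\in\O_F$, write $dh=\sum_j c_j\,dg_j$. By Cramer's rule,
$$
c_j=J(g_1,\ldots ,g_{j-1},h,g_{j+1},\ldots ,g_n)/J(g),
$$
and so $v(c_j)>-v(c)$. Let $\Lambda$ be the image of $\Omega_{\O_F/\O_\Kt}$ in $\Omega_{F/\Kt}$, and let $\Lambda_0=\bigoplus_j\O_F\,dg_j$. We have shown
$$
\Lambda_0\subset \Lambda\subset c^{-1}\Lambda_0 .
$$
By Lemma \ref{torsion}, the map $\Omega_{\O_F/\O_\Kt}\to\Lambda$ is an almost isomorphism. The $dg_j$ vanish in the quotient $\Omega_{\O_F/\O_{F_0}}$. This module is therefore almost isomorphic to a quotient of $\Lambda/\Lambda_0$, which is a submodule of $(\O_F/c\O_F)^n$.

Let $F^h$ and $F_0^h$ be the henselizations. Since henselization is ind-\'etale,
$$
\Omega_{\O_{F^h}/\O_{F_0^h}}=\Omega_{\O_F/\O_{F_0}}\otimes_{\O_F}\O_{F^h}.
$$
Corollary \ref{trace} gives $a_0\in \O_{F^h}$ with $v(\Tr_{F^h/F_0^h}(a_0))<(n+1)v(c)$.

The algebra $F\otimes_{F_0}F_0^h$ is a product of finite separable extensions of $F_0^h$, one of which is $F^h$. Let $\tilde a$ be the element with component $ca_0$ in that factor and $0$ in the others. Choose $N$ with $Nv(f_j)\geq 1$ for all $j$. Then the trace of $\tilde a$ has value less than $\ep$, and all components of $\tilde a$ and of the $\tilde af_j^N/\pi$ have positive value. These are open conditions on $\tilde a$. The valuation has rank one, so $F_0$ is dense in $F_0^h$, and $F$ is dense in $F\otimes_{F_0}F_0^h$. Any $a\in F$ close enough to $\tilde a$ satisfies (a) and (b).
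\end{proof}

\section{Specialization}\label{special}

\subsection{}
For a simple transcendental extension we can specialize without losing mildness.

\begin{lemma}\label{onevar}
Let $E\subset E(g)$ be valued fields, with $g$ transcendental over $E$ and $E(g)$ mild. Let $Q\in E[g]$ be non-zero, and let $h_1,\ldots ,h_l\in E[g,1/Q]$ satisfy $v(h_i)>0$. Then there is a finite extension $E(\alpha)$ of $E$, with a mild valuation extending that of $E$, such that $Q(\alpha)\neq 0$ and $v(h_i(\alpha))>0$ for all $i$.
\end{lemma}

\begin{proof}
Extend $v$ to an algebraic closure of $E(g)$, and let $\bar E$ be the algebraic closure of $E$ in it. Let $S\subset \bar E$ be a non-empty finite set which contains the roots of $Q$ and the zeros of the non-zero $h_i$. By factoring the $h_i$ over $\bar E$, we see that it suffices to find, for each $\eta>0$, an element $\alpha\in\bar E$ such that $E(\alpha)$ is mild and
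\begin{equation}\label{close}
|v(\alpha-\beta)-v(g-\beta)|<\eta\qquad\hbox{for all }\beta\in S.
\end{equation}

Set $\sigma=\max_{\beta\in S}v(g-\beta)$, and consider the non-empty set
$$
\Delta=\{\beta\in \bar E : v(g-\beta)\geq \sigma\}.
$$
Choose $\alpha_0\in\Delta$ of least degree $m$ over $E$, and let $\varphi$ be its minimal polynomial. By the choice of $\sigma$,
\begin{equation}\label{dist}
v(g-\beta)=\min(\sigma, v(\alpha_0-\beta))\qquad\hbox{for all }\beta\in S.
\end{equation}

Write $\varphi(\alpha_0+U)=\sum_{i=1}^m b_iU^i$. The function
$$
\lambda(s)=\min_{1\leq i\leq m}(v(b_i)+is)
$$
is continuous and strictly increasing. So we can choose $s$ with $\sigma<s<\sigma+\eta$ such that $\lambda(s)\in\Z_{(p)}$ and $s\neq v(\alpha_0-\beta)$ for all $\beta\in S$. Take $c\in \Kt$ with $v(c)=\lambda(s)$. By the Newton polygon, the largest value of a root of $-c+\sum b_iU^i$ is
$$
\max_{1\leq i\leq m}\frac{v(c)-v(b_i)}{i}=s.
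$$
Thus there is $\alpha\in\bar E$ with $\varphi(\alpha)=c$ and $v(\alpha-\alpha_0)=s$. For $\beta\in S$ we have $v(\alpha-\beta)=\min(s,v(\alpha_0-\beta))$. Together with (\ref{dist}), this gives (\ref{close}).

It remains to check that $E(\alpha)$ is mild. We have $\alpha\in\Delta$ and $[E(\alpha):E]\leq m$. So any $t\in E(\alpha)^\times$ has the form $P(\alpha)$, where $P$ is a polynomial over $E$ of degree less than $m$. By the minimality of $m$, no root $\beta$ of $P$ lies in $\Delta$. Hence $v(g-\beta)<\sigma\leq v(g-\alpha)$, which gives $\ini(\alpha-\beta)=\ini(g-\beta)$. Multiplying over the roots, we find $\ini(t)=\ini(P(g))$. Since $E(g)$ is mild, $\ini(t)^p\neq \ini(\pi)$.
\end{proof}

\subsection{}
We can now pass from mild fields to finite extensions.

\begin{thm}\label{approx}
Let $A$ be a finitely generated $\Kt$-algebra, and let $\phi:A\to F$ be a $\Kt$-algebra homomorphism to a mild valued field. Let $f_1,\ldots ,f_r\in A$ satisfy $v(\phi(f_j))>0$, and let $\ep>0$. Then there are a finite separable extension $M/\Kt$ with $\delta(M/\Kt)<\ep$ and a $\Kt$-algebra homomorphism $\psi:A\to M$ with $v(\psi(f_j))>0$ for all $j$.
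\end{thm}

\begin{proof}
Replace $A$ by its image and $F$ by the fraction field of the image. We use induction on the transcendence degree $n$ of $F/\Kt$. If $n=0$, then $F=\Kt$ by Lemma \ref{torsion}, and we take $\psi=\phi$.

Suppose $n\geq 1$. The conclusion does not refer to the valuation of $F$, so by Lemma \ref{perturb} we may assume that it is bounded. Choose $c\in\Kt$ with $0<v(c)<\min(\ep/2,1)$. Apply Proposition \ref{coordinates}, with $v(c)$ in place of $\ep$, to obtain $g_1,\ldots ,g_n$, $F_0$, $a$ and $N$. Let $h_1,\ldots ,h_l\in F_0$ be the list which consists of $c/\Tr_{F/F_0}(a)$ and of the non-leading coefficients of the characteristic polynomials of $a$ and of the $af_j^N/\pi$. Then $v(h_i)>0$ for all $i$.

Since $F/F_0$ is finite and separable, there is a non-zero $Q\in\Kt[g_1,\ldots ,g_n]$ with the following two properties. The ring
$$
A_0=\Kt[g_1,\ldots ,g_n,1/Q]
$$
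contains the $h_i$, and the $A_0$-subalgebra $B\subset F$ generated by $A$ and $a$ is finite, free and \'etale over $A_0$.

Apply Lemma \ref{onevar} with $E=\Kt(g_1,\ldots ,g_{n-1})$ and $g=g_n$. We obtain a homomorphism from $A_0$ to a mild valued field of transcendence degree $n-1$, under which all the $h_i$ have positive value. By the induction hypothesis, there are a finite separable extension $M_0/\Kt$ with $\delta(M_0/\Kt)<\ep/2$ and a homomorphism $\psi_0:A_0\to M_0$ with $v(\psi_0(h_i))>0$ for all $i$.

The algebra $B\otimes_{A_0,\psi_0}M_0$ is a product of finite separable extensions of $M_0$. Traces and characteristic polynomials commute with this base change. So in each factor the images of $a$ and of the $af_j^N/\pi$ have positive value. Moreover, the sum of the traces of the images of $a$ has value less than $v(c)$. There is therefore a factor $M$ for which the map $\psi:B\to M$ satisfies
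$$
0<v(\psi(a))\leq v(\Tr_{M/M_0}(\psi(a)))<v(c).
$$
It follows that $\delta(M/M_0)<\ep/2$, and hence $\delta(M/\Kt)<\ep$ by Lemma \ref{delta} (a). Finally,
$$
Nv(\psi(f_j))>1-v(\psi(a))>0 .
$$
So the restriction of $\psi$ to $A$ has the required properties.
\end{proof}

\begin{cor}\label{primetop}
Let $X$ be a proper $K$-scheme which carries a coherent sheaf with Euler characteristic prime to $p$. For every $\ep>0$, there is a finite separable extension $M/\Kt$ with $\delta(M/\Kt)<\ep$ and $X(M)\neq\emptyset$.
\end{cor}

\begin{proof}
By Proposition \ref{mildpoint}, $X$ has a point in a mild valued field. Apply Theorem \ref{approx} to an affine open subscheme of $X_\Kt$ through which this point factors.
\end{proof}

\section{Completion of the proof}\label{completion}

Let $X$ and $\ep$ be as in Theorem \ref{main}. Take $b$ and $Z\to X$ as in Lemma \ref{devissage}, and set $q=p^b$ and $\chi=\chi(Z,\O_Z)$. Then $\ord_p(\chi)=b$, and $q$ divides $\chi(X,\F)$ for every coherent $\F$.

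\subsection{}
Consider the symmetric power $W=Z^q/{\mathfrak S}_q$, which is a projective $K$-scheme. We claim that
\begin{equation}\label{sym}
\chi(W,\O_W)=\binom{\chi+q-1}{q}.
\end{equation}
This formula is classical in characteristic zero. The following argument works in any characteristic.

Let $R$ be a homogeneous coordinate ring of $Z$, with Hilbert polynomial $H$, so that $H(0)=\chi$. Then $W={\rm Proj}(R')$, where $R'_m=(R_m^{\otimes q})^{{\mathfrak S}_q}$. The orbit sums of tensors of basis vectors of $R_m$ form a basis of $R'_m$. Hence, for large $m$,
$$
\dim_K R'_m=\binom{H(m)+q-1}{q}.
$$
Some Veronese subring of $R'$ is generated in degree one. So $\chi(W,\O_W)$ is the value of the polynomial on the right at $m=0$, which proves (\ref{sym}).

Now
$$
\binom{\chi+q-1}{q}=\frac{\chi}{q}\cdot\prod_{i=1}^{q-1}\frac{\chi+i}{i}.
$$
Every factor is a $p$-adic unit, because $\ord_p(\chi)=b>\ord_p(i)$ for $0<i<q$. Thus $\chi(W,\O_W)$ is prime to $p$. By Corollary \ref{primetop}, there is a point $w\in W(M)$, where $M/\Kt$ is finite and separable and $\delta(M/\Kt)<\ep$.

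\subsection{}
Lift $w$ to a point $(z_1,\ldots ,z_q)\in Z(\bar K)^q$. Since $Z$ is projective, there is an affine open subscheme $U\subset Z_M$ which contains all the $z_i$. Then $w$ lies in the open subscheme $U^q/{\mathfrak S}_q$ of $W_M$.

By \S\ref{fields}, the extension $M(z_1)/M$ is generated by one element. We can write this element as $h(z_1)$ with $h\in \Gamma(U,\O_U)$. The coefficients of the polynomial
$$
\prod_{i=1}^q\,(Y-h(z_i))
$$
are the values at $w$ of regular functions on $U^q/{\mathfrak S}_q$, so they lie in $M$. Therefore $[M(z_1):M]\leq q$.

The image of $z_1$ in $X_M$ is thus a closed point of degree at most $q$. Since $M\supset\Kt$, this degree is a power of $p$, and so it divides $q$. The point descends to a closed point $z$ of $X_L$ of the same degree, for some subfield $L\subset M$ which is finite over $K$. By Lemma \ref{delta} (c), $\delta(L/K)<\ep$. This proves Theorem \ref{main}. \qed

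\begin{Remark}\label{limit}
{\rm
A variety can have points with arbitrarily small $\delta$ and no tame point. Suppose that $k$ is algebraically closed, and let ${\mathcal E}$ be an elliptic curve over $\O_K$ with ordinary reduction. It contains $\mu_p$. Let $C$ be the torsor given by the image of $\pi$ under
$$
K^\times/(K^\times)^p={\rm H}^1_{\rm fppf}(K,\mu_p)\longrightarrow {\rm H}^1(K,{\mathcal E}).
$$
For a finite extension $L/K$ we have $({\mathcal E}/\mu_p)(L)=({\mathcal E}/\mu_p)(\O_L)$ and ${\rm H}^1(\O_L,{\mathcal E})=0$. So the kernel of the corresponding map over $L$ is $\O_L^\times/(\O_L^\times)^p$. Hence $C(L)\neq\emptyset$ exactly when $p$ divides the ramification index of $L/K$. In particular, $C(\Kt)=\emptyset$.

On the other hand, let $m$ be prime to $p$, let $\varpi^m=\pi$, and let $L$ be obtained from $K(\varpi)$ by adjoining a root of $Y^p+\varpi Y+\varpi$. Then $C(L)\neq\emptyset$ and $\delta(L/K)=1/(pm)$.

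All coherent sheaves on $C$ have Euler characteristic divisible by $p$, so this curve does not decide the case left open in [ELW]. It does show that a proof of that case would have to use the Euler characteristic again in passing to $\ep=0$. In our argument, the only step which introduces wild ramification is the choice of coordinates in Proposition \ref{coordinates}.
}
\end{Remark}

\end{document}
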